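# The Calderón operator for closed electromagnetic waveguides without assumptions on the modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time-harmonic Maxwell equations in a closed waveguide with Lipschitz cross section. The permittivity and permeability are Hermitian $L^\infty$ matrix fields which are invariant, or only periodic, along the axis. Nothing is assumed about cut-offs, Jordan chains or group velocities. First, we prove that the Calderón operator exists outside a discrete set of frequencies and blows up on that set, whereas an impedance version of it exists there too. For invariant isotropic media we determine this set exactly. Second, we prove that the interior problem is Fredholm of index zero, and that it is well-posed and obeys the limiting absorption principle outside a discrete set. In the periodic case, flat-band frequencies have to be left out.

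## 1 Introduction

To compute the field in a waveguide junction one truncates the guide at a cross section. The exact boundary condition there is given by the Calderón operator, which sends the tangential electric field of an outgoing wave to its tangential magnetic field. We ask at which frequencies this operator exists in a rough medium, and at which the truncated problem is well-posed.

### 1.1 Homogeneous waveguides

For constant isotropic materials the modes come from Laplace eigenfunctions of the cross section. The Calderón operator is then explicit [3], and the truncated problem is Fredholm away from cut-offs [16]. The behaviour near cut-offs is described in [23] for asymptotically homogeneous media.

### 1.2 Heterogeneous waveguides

With transverse heterogeneity the eigenvalue problem for the wavenumbers is not selfadjoint [13]. Transparent conditions with overlap, based on Kondratiev theory, are reported in [1].

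The closest work is that of Halla [12], for scalar, longitudinally invariant $L^\infty$ coefficients. He constructs an outgoing solution and a bounded Calderón operator, and proves weak $T$-coercivity of the interior problem. He assumes that the frequency is not a cut-off of the first kind, that all real wavenumbers are semi-simple, and that the group velocities at a multiple wavenumber have one sign. Uniqueness for the exterior problem and limiting absorption are not treated. His Remark 5.3 leaves open the case of Jordan chains, and whether the interior problem is well-posed outside a discrete set.

### 1.3 Periodic waveguides and thresholds

Periodic guides are studied for the Helmholtz equation in [8, 14]. For Maxwell's equations with scalar coefficients, Kirsch and Schweizer [17] treat the full guide. Lamacz-Keymling, Schubert and Schweizer [19] prove a Fredholm alternative for the half guide. Their radiation condition sorts waves by energy flux and requires non-zero group velocities. For elliptic systems, thresholds with Jordan chains are treated in [18, 20].

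### 1.4 Results and structure of the article

We allow anisotropic and periodic $L^\infty$ media and drop all the modal assumptions above. We exclude only flat-band frequencies, which form a discrete set and do not occur in longitudinally invariant guides.

- Theorem 4.3 gives existence, uniqueness and limiting absorption for the exterior problem outside a discrete set. On that set the Calderón operator blows up at a rational rate, but an impedance operator still provides an exact boundary condition.
- Theorem 4.6 determines this set for a class containing all guides of [12]. Example 4.8 shows that Jordan chains can destroy the Calderón operator away from all cut-offs.
- Theorems 5.1 and 5.2 give the Fredholm property at every frequency and well-posedness outside a discrete set. This settles both questions of [12, Rem. 5.3].

Several ideas are borrowed: exponential conjugation [5], weighted spaces with detached asymptotics [21], the selection of half of each Jordan chain [18, 20], continuation in a root of the spectral parameter [10], and impedance data in place of Dirichlet data [9]. We combine them through a reduction of the rough Maxwell system to a compactly perturbed block Toeplitz operator with compact symbol. This needs neither elliptic regularity nor a local unique continuation principle.

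Section 2 fixes the setting and Section 3 treats the modes. Sections 4 and 5 concern the exterior and interior problems. Three technical lemmas are proved in Appendix A.

## 2 Setting

### 2.1 Geometry

Let $\Gamma\subset\mathbb R^2$ be a bounded Lipschitz domain of any topology. We write points as $(\hat x,z)$ and put
$$\Omega_\infty=\Gamma\times\mathbb R,\qquad \Omega_e=\Gamma\times(0,\infty),\qquad Q=\Gamma\times(0,1),\qquad \Gamma_T=\Gamma\times\{0\}.$$
The junction $\Omega_i$ is a bounded Lipschitz domain with $\overline{\Omega_i}\cap\overline{\Omega_e}=\overline{\Gamma_T}$, such that $\Omega=\Omega_i\cup\Gamma_T\cup\Omega_e$ is Lipschitz.

### 2.2 Parameters

The coefficients $\epsilon,\mu\in L^\infty(\Omega;\mathbb C^{3\times3})$ are Hermitian and uniformly positive definite, with upper bounds $\epsilon_{\max},\mu_{\max}$. In $\Omega_e$ they are $1$-periodic in $z$, and we extend them periodically to $\Omega_\infty$.

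The guide is *uniform* if the extensions do not depend on $z$. It is *symmetric* if $\epsilon(\hat x,-z)=I_-\epsilon(\hat x,z)I_-$ with $I_-=\operatorname{diag}(1,1,-1)$, and likewise for $\mu$. The guides of [12] are uniform and symmetric.

Throughout, $\lambda=\omega^2$ and $s=\lambda+1$. The assumptions of Sections 2.1 and 2.2 are in force in all statements.

### 2.3 Spaces

For $D\in\{\Omega,\Omega_e,\Omega_\infty\}$ let $V(D)=H_0(\operatorname{curl};D)$ and $W(D)=H_0^1(D)$. We also use $D=\Omega_e^+:=\Omega_e\cup\Gamma_T$, for which the boundary conditions are imposed only on $\partial\Gamma\times(0,\infty)$. The space $V_i\subset H(\operatorname{curl};\Omega_i)$ carries the boundary condition on $\partial\Omega_i\setminus\overline{\Gamma_T}$. On each domain put
$$(u,v)=\int\epsilon u\cdot\bar v,\qquad \|u\|^2=(u,u),\qquad a_\lambda(u,v)=\int\mu^{-1}\operatorname{curl}u\cdot\overline{\operatorname{curl}v}-\lambda(u,v).$$

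The tangential trace $\operatorname{tr}$ on $\Gamma_T$ maps $V_i$ and $V(\Omega_e^+)$ boundedly onto $X=H_0^{-1/2}(\operatorname{curl}_\Gamma;\Gamma)$. Its kernel in $V(\Omega_e^+)$ is $V(\Omega_e)$, and fields on the two sides of $\Gamma_T$ glue exactly when their traces agree [2], [12, App. A]. Primes on spaces denote antiduals.

Let $\zeta=z$ in the cylinder and $\zeta=0$ in $\Omega_i$, and set
$$L_\gamma(D)=e^{-\gamma\zeta}L^2(D)^3,\qquad V_\gamma(D)=e^{-\gamma\zeta}V(D).$$
The operator $1_e$ restricts a field to $\Omega_e$ and extends it by zero. We fix a Lipschitz function $\theta(\zeta)$ equal to $0$ for $\zeta\le1/2$ and to $1$ for $\zeta\ge1$.

The space $V_{\rm loc}(D)$ consists of the fields that lie in $V(D)$ after any cut-off in $\zeta$. An equation $a_\lambda(u,\cdot)=F$ is always tested with fields of bounded support. A field is *solenoidal* if $(u,\nabla q)=0$ for all $q\in W(D)$ of bounded support.

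### 2.4 Maxwell problems

A *wave in $\Omega_e$* is a field $u\in V_{\rm loc}(\Omega_e^+)$ with $a_\lambda(u,\cdot)=0$ on $V(\Omega_e)$. Its Cauchy data are $\operatorname{tr}u\in X$ and $\mathcal Nu\in X'$, where $\langle\mathcal Nu,\operatorname{tr}v\rangle=a_\lambda(u,v)$ for $v\in V(\Omega_e^+)$ of bounded support. The word "outgoing" is explained in Definition 3.3.

**Problem 2.1 (exterior).** Given $f\in X$, find an outgoing wave $u$ in $\Omega_e$ with $\operatorname{tr}u=f$.

When this problem is uniquely solvable, the Calderón operator is $\mathfrak C(\lambda)f:=\mathcal Nu$.

**Problem 2.2 (global).** Given $F\in V_i'$, find an outgoing $u\in V_{\rm loc}(\Omega)$ with $a_\lambda(u,v)=F(v|_{\Omega_i})$ for all test fields $v$.

**Problem 2.3 (interior).** Given $F\in V_i'$, find $u\in V_i$ with
$$\langle A_i(\lambda)u,v\rangle:=a_\lambda(u,v)+\langle\mathfrak C(\lambda)\operatorname{tr}u,\operatorname{tr}v\rangle=F(v)\qquad\text{for all }v\in V_i .$$

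For $\lambda\notin[0,\infty)$, outgoing means $u\in H(\operatorname{curl})$, and all three problems are well-posed by the Lax–Milgram lemma.

## 3 The modal eigenvalue problem

### 3.1 A compact formulation

Let $\gamma_0>0$ be as in Lemma A.1. On each of the four domains define $G$ and $P$ by
$$a_{-1}(Gf,\cdot)=(f,\cdot),\qquad Pf=\nabla p\quad\text{with}\quad(\nabla p,\nabla q)=(f,\nabla q)\ \text{ for all test functions }q\in W(D).$$
Both map $L_\gamma$ boundedly to $V_\gamma$ for $|\gamma|\le\gamma_0$, and the same holds for the weights $e^{\gamma|\zeta|}$. Clearly $GP=PG=P^2=P$. We work with
$$K:=G-P,$$
and write $K_D$, $K_e$, $K_\infty$ to indicate the domain. On $L_0$ it is selfadjoint with $0\le K\le1$. Its range consists of solenoidal fields, and $1-sG=(1-sP)(1-sK)$.

Let $\lambda\ne0$, $0\le\gamma\le\gamma_0$ and $F\in(V_{-\gamma})'$. Let $w_F\in V_\gamma$ solve $a_{-1}(w_F,\cdot)=F$. For $u\in e^{\gamma|\zeta|}L^2$ we have
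$$u\in e^{\gamma|\zeta|}V\ \text{ and }\ a_\lambda(u,\cdot)=F\quad\Longleftrightarrow\quad(1-sK)u=\big(1-\tfrac s\lambda P\big)w_F. \tag{3.1}$$
Indeed, both sides say that $u=w_F+sGu$, since $(1-sP)^{-1}=1-\frac s\lambda P$.

Identify a field on $\Omega_\infty$ with the sequence of its cells $u_n=u(\cdot+ne_z)|_Q\in\mathcal H:=L^2(Q)^3$. By periodicity, $(K_\infty u)_n=\sum_l k_{n-l}u_l$. By Lemmas A.1 and A.2 the operators $k_n$ are compact and $\|k_n\|\le Ce^{-\gamma_0|n|}$. Hence
$$k(\xi)=\sum_n k_ne^{-in\xi}$$
is compact, $2\pi$-periodic and holomorphic for $|\operatorname{Im}\xi|<\gamma_0$. It is selfadjoint for real $\xi$.

A *Bloch wave* is a solution $\Phi\ne0$ of $a_\lambda(\Phi,\cdot)=0$ in $\Omega_\infty$ with cells $\Phi_n=e^{in\xi}\phi$. By (3.1), for $\lambda\ne0$ this means $sk(\xi)\phi=\phi$. We call $\lambda>0$ *flat* if it carries a Bloch wave for every real $\xi$, and write $\Lambda_{\rm flat}$ for the set of flat values.

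We use the analytic Fredholm theorem in the following form [11]. A holomorphic family of Fredholm operators on a connected open subset of $\mathbb C$ which is invertible at one point has index zero and a meromorphic inverse.

**Lemma 3.1.**

(a) The set $\Lambda_{\rm flat}$ is finite on bounded intervals. For every $\lambda\in[0,\infty)\setminus\Lambda_{\rm flat}$, the operator $1-sk(\xi)$ is invertible for some real $\xi$.

(b) In a uniform guide, a Bloch wave with $\lambda>0$ and real $\xi$ is a sum of modes $e^{i\beta z}\varphi(\hat x)$ with $\beta\in\xi+2\pi\mathbb Z$ and $\beta^2\le\epsilon_{\max}\mu_{\max}\lambda$. Moreover, $\Lambda_{\rm flat}=\emptyset$.

For scalar coefficients, compare (b) with the absolute continuity result of [7].

*Proof.* Suppose that $a_\lambda(u,\cdot)=0$ and that $u,v\in V_{\rm loc}(\Omega_\infty)$ are quasi-periodic with the same real $\xi$. Test with $\chi v$, where the integer translates of $\chi(z)$ sum to one. This shows that $a_\lambda(u,v)$, integrated over $Q$, vanishes.

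(a) If $\lambda$ is flat, then $1/s$ is an eigenvalue of the compact operator $k(0)$. This gives the first claim. The second holds by definition unless $\lambda=0$.

Let $k(\pi)\phi=\phi$ and $\Phi_n=(-1)^n\phi$. Then $P\Phi=0$ and $a_0(\Phi,\cdot)=0$, so $\operatorname{curl}\Phi=0$. Extend $\Phi$ by zero to $\mathbb R^3$ and put
$$p=-\tfrac12\int_z^{z+1}e_z\cdot\Phi(\hat x,t)\,dt.$$
Then $\nabla p=\Phi$, and $p=0$ outside the guide. Hence $\Phi=P\Phi=0$.

(b) By translation invariance, each Fourier component $u=e^{i\beta z}\varphi$ of the Bloch wave is a solution. For $\beta\ne0$ put $p=e_z\cdot u/(i\beta)$. The zero extensions satisfy $|u-\nabla p|\le|\operatorname{curl}u|/|\beta|$, so $p$ lies locally in $W(\Omega_\infty)$. On $Q$ we have $(u,\nabla p)=0$ and $a_\lambda(u,u)=0$. Therefore
$$\|u\|^2\le\|u-\nabla p\|^2\le\epsilon_{\max}\mu_{\max}\lambda\beta^{-2}\|u\|^2 .$$

Every positive number is a period of a uniform guide. For a small period, the bound excludes antiperiodic Bloch waves. The analytic Fredholm theorem, applied with that period, then leaves only finitely many real wavenumbers $\beta$. So $\lambda$ is not flat. ∎

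For uniform guides we henceforth choose the unit of length such that $\epsilon_{\max}\mu_{\max}\lambda<\pi^2$ in the range considered. Bloch waves with real $\xi\in(-\pi,\pi]$ are then modes with wavenumber $\xi$.

### 3.2 Dispersion curves

Fix $\lambda_0\in[0,\infty)\setminus\Lambda_{\rm flat}$ and put $s_0=\lambda_0+1$. The points where $1-s_0k(\xi)$ is not invertible form a discrete set. Choose $\gamma\in(0,\gamma_0)$ such that all of them with $|\operatorname{Im}\xi|\le\gamma$ are real. List those in $(-\pi,\pi]$ as $\xi_1,\dots,\xi_N$, each repeated according to the dimension of the kernel.

Rellich's theorem [15, §II.6, §VII.1] provides holomorphic $\kappa_j,\phi_j$ near $\xi_j$ with
$$k(\xi)\phi_j(\xi)=\kappa_j(\xi)\phi_j(\xi),\qquad\kappa_j(\xi_j)=1/s_0.$$
For real $\xi$, the $\kappa_j$ are real and the $\phi_j$ with a common base point are orthonormal. The *dispersion curves* are $\lambda_j=1/\kappa_j-1$. Near a base point $\xi_*$, and for $\lambda$ near $\lambda_0$,
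$$(1-sk(\xi))^{-1}=\sum_{j:\ \xi_j=\xi_*}\frac{(\,\cdot\,,\phi_j(\bar\xi))\,\phi_j(\xi)}{\kappa_j(\xi)\,(\lambda_j(\xi)-\lambda)}+\text{holomorphic}. \tag{3.2}$$

Let $m_j<\infty$ be the order of the zero of $\lambda_j-\lambda_0$ at $\xi_j$, and put $c_j=\lambda_j^{(m_j)}(\xi_j)\in\mathbb R\setminus\{0\}$. The group velocity vanishes precisely when $m_j\ge2$.

Let $\Phi_j(\xi)$ be the field with cells $e^{in\xi}\phi_j(\xi)$. Since $\Phi_j=K_\infty\Phi_j/\kappa_j$, it is holomorphic with values in $e^{\gamma|z|}V$. For $\lambda$ near $\lambda_0$, define
$$\mathcal M(\lambda)=\operatorname{span}\{\partial_\xi^r\Phi_j(\xi):\ \xi\text{ near }\xi_j\text{ is a zero of }\lambda_j-\lambda\text{ of order}>r\}.$$
These zeros satisfy $|\operatorname{Im}\xi|<\gamma/2$. Modulo $2\pi$ they are the only points with $|\operatorname{Im}\xi|\le\gamma$ where $1-sk(\xi)$ is not invertible.

**Lemma 3.2.** Let $\lambda$ be close to $\lambda_0$.

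(a) The generators of $\mathcal M(\lambda)$ are linearly independent. A combination of them is square integrable on $\Omega_e$ if and only if it involves only points with $\operatorname{Im}\xi>0$. No non-zero combination lies in $L_\gamma(\Omega_e)$ or vanishes for $z<0$.

(b) The operator $1-sK_\infty$ has bounded inverses $R_\pm$ in $L_{\pm\gamma}(\Omega_\infty)$. Its kernel in $e^{\gamma|z|}L^2$ is $\mathcal M(\lambda)$.

(c) Let $D\in\{\Omega,\Omega_e\}$. If $u\in L_{-\gamma}(D)$ and $(1-sK_D)u\in L_\gamma(D)$, then $u\in L_\gamma(D)+1_e\mathcal M(\lambda)$.

*Proof.* (a) The $n$-th cell of a generator is $e^{in\xi}$ times a polynomial in $n$ with leading term $(in)^r\phi_j(\xi)$. For fixed $\xi$ the vectors $\phi_j(\xi)$ are independent. So a combination has cells $u_n=\sum_\xi e^{in\xi}p_\xi(n)$, with a non-zero polynomial $p_\xi$ for each $\xi$ involved. The series $\sum_{n\ge0}u_nw^n$ is then rational, with poles exactly at the points $e^{-i\xi}$. The moduli of these poles determine the decay on $\Omega_e$. The same argument applies for $n<0$.

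(b) With $\hat g(\xi)=\sum g_ne^{-in\xi}$, Parseval's identity shows that the inverses are
$$(R_\pm g)_n=\frac1{2\pi}\int_{-\pi\pm i\gamma}^{\pi\pm i\gamma}e^{in\xi}(1-sk(\xi))^{-1}\hat g(\xi)\,d\xi .$$
For $g$ of bounded support, (3.2) and the residue theorem give
$$R_-g-R_+g\in\mathcal M(\lambda). \tag{3.3}$$
As $\dim\mathcal M(\lambda)<\infty$, this extends by density to all $g\in L_\gamma\cap L_{-\gamma}$.

If $u$ lies in the kernel, then $g=(1-sK_\infty)1_eu=-(1-sK_\infty)(1-1_e)u$ belongs to $L_\gamma\cap L_{-\gamma}$, and $u=R_-g-R_+g$. The converse inclusion follows by differentiating $(1-sK_\infty)\Phi_j=\kappa_j(\lambda_j-\lambda)\Phi_j$.

(c) The field $g=(1-sK_\infty)1_eu$ lies in $L_{-\gamma}(\Omega_\infty)$, so its part in $z<0$ lies in $L_\gamma$. Its part in $\Omega_e$ lies in $L_\gamma$ by the hypothesis and Lemma A.3. Now apply (3.3) to $1_eu=R_-g$. ∎

### 3.3 The radiation condition

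**Definition 3.3 (Radiation condition).** Put $n_j^+=\lceil m_j/2\rceil$ if $c_j>0$ and $n_j^+=\lfloor m_j/2\rfloor$ if $c_j<0$. Put $n_j^-=m_j-n_j^+$ and
$$\mathcal O^\pm(\lambda_0)=\operatorname{span}\{\partial_\xi^r\Phi_j(\xi_j):\ 1\le j\le N,\ 0\le r<n_j^\pm\}.$$
For $\lambda\notin[0,\infty)$ put $\mathcal O^\pm(\lambda)=\{0\}$. A field is *outgoing* if its restriction to $\Omega_e$ lies in $\mathcal O^+(\lambda)+H(\operatorname{curl};\Omega_e)$.

If all $m_j=1$, this is the usual selection of the waves with positive group velocity.

Let $m$ be the least common multiple of the $m_j$, with $m=1$ if $N=0$, and let $N^+=\sum n_j^+$. We use the local parameter
$$\lambda=\lambda_0+\tau^m .$$
Whenever we require $\operatorname{Im}\lambda\ge0$, we take the root with $0\le\arg\tau\le\pi/m$.

**Lemma 3.4.** For small $\tau$ there are injective linear maps $\Psi(\tau):\mathbb C^{N^+}\to\mathcal M(\lambda)$, holomorphic with values in $e^{\gamma|z|}V$, with the following property. For $\operatorname{Im}\lambda\ge0$, the range of $\Psi(\tau)$ consists of those elements of $\mathcal M(\lambda)$ that lie in $\mathcal O^+(\lambda)+L^2$ on $\Omega_e$.

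In particular, $\mathcal O^+(\lambda_0)$ is the limit, as $\lambda\to\lambda_0$ with $\operatorname{Im}\lambda>0$, of the spaces of solutions in $e^{\gamma|z|}L^2$ that are square integrable for $z>0$. The same holds for $\mathcal O^-(\lambda_0)$ and $z<0$. Thus $\mathcal O^\pm(\lambda_0)$ depend neither on the choice of the branches nor on the period.

*Proof.* Write $\lambda_j-\lambda_0=\operatorname{sgn}(c_j)h_j^{m_j}$, where $h_j$ is biholomorphic near $\xi_j$, and real and increasing on the real axis. The zeros of $\lambda_j-\lambda$ are
$$h_j^{-1}(\varrho\,\tau^{m/m_j}),\qquad\varrho^{m_j}=\operatorname{sgn}c_j .$$
They are holomorphic in $\tau$, and simple for $\tau\neq0$. For $\operatorname{Im}\lambda>0$ none is real. Counting the roots of $h^{m_j}=i\operatorname{sgn}c_j$ shows that exactly $n_j^+$ of them lie in the upper half plane. Call these $\xi_{j,l}(\tau)$, $0\le l<n_j^+$.

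As the columns of $\Psi(\tau)$ take the divided differences
$$\Psi_{j,r}(\tau)=\frac1{2\pi i}\oint\frac{\Phi_j(\xi)\,d\xi}{\prod_{l=0}^r(\xi-\xi_{j,l}(\tau))},\qquad0\le r<n_j^+,$$
where the contour is a small fixed circle around $\xi_j$. They are holomorphic, and $\Psi_{j,r}(0)=\partial_\xi^r\Phi_j(\xi_j)/r!$. For $\tau\ne0$ they span the same space as the $\Phi_j(\xi_{j,l}(\tau))$.

Lemma 3.2(a) now gives the claim for $\tau=0$ and for $\operatorname{Im}\lambda>0$. The description of $\mathcal O^+$ as a limit follows. The zeros in the lower half plane give $\mathcal O^-$ in the same way.

Finally, let $\lambda\ne\lambda_0$ be real. We may compute $\mathcal O^+(\lambda)$ with the same branches. A non-real zero is among the $\xi_{j,l}$ exactly when $\operatorname{Im}\xi>0$. A real zero is among them exactly when it moves upwards as $\lambda$ does, that is, when $\lambda_j'(\xi)>0$. Lemma 3.2(a) again gives the claim. ∎

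## 4 The Calderón operator

### 4.1 Construction of a holomorphic Fredholm family

We keep $\lambda_0\in[0,\infty)\setminus\Lambda_{\rm flat}$ fixed. For $D\in\{\Omega,\Omega_e\}$ define
$$\mathcal A_D(\tau):L_\gamma(D)\times\mathbb C^{N^+}\to L_\gamma(D),\qquad\mathcal A_D(\tau)(v,c)=(1-sK_D)\big(v+1_e\Psi(\tau)c\big).$$

**Proposition 4.1.** For small $\tau$, the family $\mathcal A_D$ is holomorphic and Fredholm of index zero. It is invertible for small $\tau\ne0$, and its inverse is meromorphic.

Let $\operatorname{Im}\lambda\ge0$, $\lambda\ne0$ and $F\in(V_{-\gamma})'$. Then $u=v+1_e\Psi(\tau)c$ gives a bijection between the solutions of
$$\mathcal A_D(\tau)(v,c)=\big(1-\tfrac s\lambda P\big)w_F$$
and the outgoing solutions $u\in V_{\rm loc}(D)$ of $a_\lambda(u,\cdot)=F$. Moreover, $u-\theta\Psi(\tau)c\in V_\gamma(D)$.

*Proof. Step 1: holomorphy.* Let $K_+=1_eK_\infty1_e$. Since $\Psi=sK_\infty\Psi$,
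$$(1-sK_D)1_e\Psi=s\,1_eK_\infty(1-1_e)\Psi-s(K_D-K_+)1_e\Psi .$$
Here $(1-1_e)\Psi$ is holomorphic in $L_\gamma(\Omega_\infty)$ and $1_e\Psi$ is holomorphic in $L_{-\gamma}(D)$. By Lemma A.3 the right-hand side is holomorphic in $L_\gamma(D)$.

*Step 2: the Fredholm property.* The operators $(1-1_e)K_\infty1_e$ and $1_eK_\infty(1-1_e)$ are compact in $L_\gamma(\Omega_\infty)$, because their weighted matrix entries are compact and have summable norms. Hence $1_eR_+1_e$ is a two-sided inverse of $1-sK_+$ in $L_\gamma(\Omega_e)$, modulo compact operators. On $\Omega_i$, the operator $1-sK_+$ is the identity. Since $K_D-K_+$ is compact by Lemma A.3, $\mathcal A_D(\tau)$ is Fredholm.

*Step 3: invertibility.* The map $(v,c)\mapsto u$ is injective by Lemma 3.2(a). Let $\operatorname{Im}\lambda>0$. Then $1-sK_D$ is invertible in $L_0$, and $1_e\Psi c\in L_0$. So $\mathcal A_D(\tau)$ is injective. For $g\in L_\gamma$, the field $(1-sK_D)^{-1}g\in L_0$ has the form $v+1_e\Psi c$ by Lemmas 3.2(c) and 3.4. So $\mathcal A_D(\tau)$ is also surjective. The analytic Fredholm theorem gives the first part of the proposition.

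*Step 4: the bijection.* An outgoing solution lies in $V_{-\gamma}$. By (3.1) and Lemmas 3.2(c) and 3.4 it has the stated form.

Conversely, let $(v,c)$ be a solution. By (3.1), $u\in V_{-\gamma}$ and $a_\lambda(u,\cdot)=F$. The field $w=u-\theta\Psi c\in L_\gamma$ satisfies
$$a_{-1}(w,\cdot)=s(w,\cdot)+F-a_\lambda(\theta\Psi c,\cdot).$$
The last functional is supported in $\overline Q$. Lemma A.1 yields $w\in V_\gamma$, so $u$ is outgoing. ∎

We put $\mathcal S_D(\tau)g=v+1_e\Psi(\tau)c$, where $(v,c)=\mathcal A_D(\tau)^{-1}g$. This is a meromorphic function with values in $\mathcal L(L_\gamma,L_{-\gamma})$.

Let $\Lambda_{\rm ext}$ and $\Lambda_{\rm glob}$ be the sets of $\lambda\in(0,\infty)\setminus\Lambda_{\rm flat}$ for which the homogeneous Problems 2.1 and 2.2, respectively, have a non-zero solution.

### 4.2 Analysis of the exterior problem

Let $\ell f$ solve Problem 2.1 for $\lambda=-1$. Lifting $f$ to a field of bounded support and applying Lemma A.1 shows that $\ell:X\to V_{\gamma_0}(\Omega_e^+)$ is bounded. Testing with gradients gives $P_e\ell=0$. By Lemma A.2, $K_e\ell:X\to L_\gamma$ is compact.

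We equip $X$ with the equivalent scalar product $\langle Jf,g\rangle=a_{-1}(\ell f,\ell g)$, so that $J=\mathfrak C(-1)$. Define $\ell^*:L_{-\gamma}\to X'$ by $\langle\ell^*u,g\rangle=(u,\ell g)$, and put
$$\mathfrak C_0(\lambda)=J-s\,\ell^*\ell .$$

A field $u=\ell f+u_0$ is a wave with trace $f$ exactly when $u_0\in V_{\rm loc}(\Omega_e)$ and $a_\lambda(u_0,\cdot)=s(\ell f,\cdot)$. By Proposition 4.1, the outgoing waves are therefore given by
$$u=\ell f+v+1_e\Psi(\tau)c,\qquad\mathcal A_e(\tau)(v,c)=sK_e\ell f. \tag{4.1}$$
For these waves $\langle\mathcal Nu,g\rangle=a_\lambda(u,\ell g)$ and $a_{-1}(u_0,\ell g)=0$. Hence
$$\mathcal Nu=\mathfrak C_0(\lambda)f-s\,\ell^*\big(v+1_e\Psi(\tau)c\big). \tag{4.2}$$
Whenever $\mathcal A_e(\tau)$ is invertible, we obtain
$$\mathfrak C(\lambda)=\mathfrak C_0(\lambda)-s^2\,\ell^*\mathcal S_e(\tau)K_e\ell , \tag{4.3}$$
and the last term is compact. For every $\lambda\notin[0,\infty)$ the same formula holds with the inverse of $1-sK_e$ in $L_0$ in place of $\mathcal S_e$.

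**Lemma 4.2.** Let $\lambda_0>0$, and let $u$ be an outgoing wave in $\Omega_e$ at $\lambda_0$. Then $\operatorname{Im}\langle\mathcal Nu,\operatorname{tr}u\rangle\le0$. If both Cauchy data of $u$ vanish, then $u=0$.

*Proof.* Let $\chi_R(z)$ decrease linearly from $1$ to $0$ on $[R,R+1]$ and be constant elsewhere. For any wave at $\lambda_0$, testing with $\chi_Ru$ gives
$$\operatorname{Im}\langle\mathcal Nu,\operatorname{tr}u\rangle=\operatorname{Im}\int\mu^{-1}\operatorname{curl}u\cdot\overline{\nabla\chi_R\times u}.$$
Our wave differs from $\Psi(0)c$ by an element of $V_\gamma$, and $\Psi(0)c$ grows polynomially. Letting $R\to\infty$, we may therefore assume $u=\Psi(0)c$.

This field is the limit in $V_{\rm loc}$ of the decaying waves $u_\tau=\Psi(\tau)c$ with $\operatorname{Im}\lambda>0$. They satisfy
$$\operatorname{Im}\langle\mathcal Nu_\tau,\operatorname{tr}u_\tau\rangle=-\operatorname{Im}\lambda\,\|u_\tau\|^2_{\Omega_e}\le0,$$
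which proves the first claim.

If the Cauchy data vanish, then $1_eu$ solves the homogeneous equation in $\Omega_\infty$. It belongs to $\mathcal M(\lambda_0)$ by Lemma 3.2(b), and so it is zero by Lemma 3.2(a). ∎

**Theorem 4.3.** The set $\Lambda_{\rm ext}$ has no accumulation point in $[0,\infty)\setminus\Lambda_{\rm flat}$. Let $\lambda_0\in(0,\infty)\setminus\Lambda_{\rm flat}$, and let $\lambda\to\lambda_0$ with $\operatorname{Im}\lambda>0$. Then $\mathfrak C(\lambda)$ extends to a meromorphic function of $(\lambda-\lambda_0)^{1/m}$ near $0$, and the following hold.

(i) If $\lambda_0\notin\Lambda_{\rm ext}$, then Problem 2.1 has a unique solution for every $f\in X$, and $\mathfrak C(\lambda_0)\in\mathcal L(X,X')$. Moreover,
$$\|\mathfrak C(\lambda)-\mathfrak C(\lambda_0)\|\le C|\lambda-\lambda_0|^{1/m},$$
and the solutions converge in $V_{-\gamma}$ at the same rate.

(ii) If $\lambda_0\in\Lambda_{\rm ext}$, then $\|\mathfrak C(\lambda)\|\asymp|\lambda-\lambda_0|^{-q/m}$ for some integer $1\le q\le m$.

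(iii) In both cases the limit
$$\mathfrak R(\lambda_0)=\lim_{\lambda\to\lambda_0}\big(\mathfrak C(\lambda)-iJ\big)^{-1}$$
exists in $\mathcal L(X',X)$, and it differs from $(\mathfrak C_0(\lambda_0)-iJ)^{-1}$ by a compact operator. A pair $(f,g)\in X\times X'$ consists of the Cauchy data of an outgoing wave at $\lambda_0$ if and only if
$$f=\mathfrak R(\lambda_0)(g-iJf).$$
That wave is unique.

*Proof.* By Proposition 4.1, a positive $\lambda$ near any $\lambda_0\in[0,\infty)\setminus\Lambda_{\rm flat}$ belongs to $\Lambda_{\rm ext}$ exactly when $\mathcal A_e(\tau)$ is not invertible. This can happen only for $\tau=0$, which proves the first claim. Formula (4.3) gives the meromorphic extension.

*Proof of (i).* The operator $\mathcal A_e(0)$ is injective and has index zero. So $\mathcal S_e$ is holomorphic at $0$. Now use (4.1), (4.3) and the identity $u=\ell f+sK_eu$.

*Proof of (iii).* Consider the holomorphic family
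$$\mathcal B(\tau)(f,v,c)=\Big((\mathfrak C_0-iJ)f-s\ell^*(v+1_e\Psi c),\ \ \mathcal A_e(\tau)(v,c)-sK_e\ell f\Big)$$
from $X\times L_\gamma\times\mathbb C^{N^+}$ to $X'\times L_\gamma$. The operator $\mathfrak C_0(\lambda_0)-iJ$ is invertible, because $\mathfrak C_0(\lambda_0)$ is Hermitian. Since $K_e\ell$ is compact, $\mathcal B(0)$ is a compact perturbation of a triangular operator of index zero.

By (4.1) and (4.2), the solutions of $\mathcal B(\tau)(f,v,c)=(h,0)$ correspond to the outgoing waves with $\mathcal Nu-iJ\operatorname{tr}u=h$. If $\tau=0$ and $h=0$, then $\operatorname{Im}\langle\mathcal Nu,\operatorname{tr}u\rangle=\|\operatorname{tr}u\|_X^2$. Lemma 4.2 gives first $\operatorname{tr}u=0$ and then $u=0$. So $\mathcal B(\tau)$ is invertible near $0$.

The map $h\mapsto f$ is thus holomorphic in $\tau$. For $\operatorname{Im}\lambda>0$ it equals $(\mathfrak C(\lambda)-iJ)^{-1}$, which differs from $(\mathfrak C_0(\lambda)-iJ)^{-1}$ by a compact operator by (4.3). Letting $\tau\to0$ proves (iii).

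*Proof of (ii).* There is a non-zero outgoing wave with Cauchy data $(0,g)$, and $g\ne0$ by Lemma 4.2. Then $\mathfrak R(\lambda_0)g=0$. Since $(\mathfrak C-iJ)\mathfrak R=1$ for $\tau\ne0$, the singularity of $\mathfrak C$ at $\tau=0$ is not removable. It is therefore a pole of some order $q\ge1$. Selfadjointness gives $\|(1-sK_e)^{-1}\|\le|s|/\operatorname{Im}\lambda$ in $L_0$. Inserting this into (4.3) on the ray $\lambda\in\lambda_0+i\mathbb R^+$ shows that $q\le m$. ∎

### 4.3 Analysis of the Calderón operator

For $D\in\{\Omega_e^+,\Omega\}$, let $Y_D$ be the orthogonal complement of $V(\Omega_e)$ in $V(D)$ with respect to $a_{-1}$, equipped with this scalar product. Its elements coincide with $\ell\operatorname{tr}y$ on $\Omega_e$. Hence $Y_D\subset V_{\gamma_0}(D)$ continuously. The trace identifies $Y_{\Omega_e^+}$ with $X$, and restriction identifies $Y_\Omega$ with $V_i$.

**Lemma 4.4.** There is an orthogonal projection $\Pi$ in $Y_D$ such that the form $(y,y')-a_{-1}(\Pi y,y')$ is compact on $Y_D$.

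*Proof.* Define selfadjoint operators $B$ and $B_0$ in $Y_D$ by
$$a_{-1}(By,y')=(y,y'),\qquad a_{-1}(B_0y,y')=(Py,Py')=a_{-1}(Py,y').$$
Thus $B_0y$ is the orthogonal projection of $Py$ onto $Y_D$, and $w=Py-B_0y\in V(\Omega_e)$. Both of the following forms are non-negative:
$$a_{-1}((B-B_0)y,y)=\|y-Py\|^2,\qquad a_{-1}((B_0-B_0^2)y,y)=a_{-1}(w,w)=(Py,w).$$

The field $y-Py$ is solenoidal in $D$. The field $w$ is solenoidal in $\Omega_e$, because for $q\in W(\Omega_e)$
$$(w,\nabla q)=a_{-1}(Py,\nabla q)=a_{-1}(y,\nabla q)=0.$$
If $y$ tends weakly to zero in $Y_D$, both fields tend weakly to zero in $V_{\gamma_0}$. By Lemma A.2 they tend to zero in $L^2$. So $B-B_0$ and $B_0-B_0^2$ are compact.

The essential spectrum of $B_0$ thus lies in $\{0,1\}$. We take for $\Pi$ the spectral projection of $B_0$ for $(1/2,\infty)$. ∎

**Theorem 4.5.** There is an orthogonal projection $\Pi$ in $X$, independent of $\lambda$, such that
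$$\mathfrak C(\lambda)-J(1-\Pi-\lambda\Pi)$$
is compact for all $\lambda\in\mathbb C\setminus(\{0\}\cup\Lambda_{\rm flat}\cup\Lambda_{\rm ext})$.

*Proof.* Combine (4.3) with Lemma 4.4 for $D=\Omega_e^+$. ∎

### 4.4 Symmetric waveguides

Let $(\sigma u)(\hat x,z)=I_-u(\hat x,-z)$. We call $u$ *even* if $\sigma u=u$ and *odd* if $\sigma u=-u$. In a symmetric guide, $\sigma$ preserves $a_\lambda$. It also preserves the trace on $\Gamma_T$.

**Theorem 4.6.** Let the guide be symmetric and $\lambda_0\in(0,\infty)\setminus\Lambda_{\rm flat}$.

(i) The solutions of the homogeneous exterior problem are the restrictions of the odd elements of
$$\mathcal Z=\operatorname{span}\{\partial_\xi^r\Phi_j(\xi_j):\ r<\lfloor m_j/2\rfloor\}.$$
In particular, $\lambda_0\notin\Lambda_{\rm ext}$ if no group velocity vanishes.

(ii) Let the guide also be uniform. Then $\lambda_0\notin\Lambda_{\rm ext}$ if and only if every $j$ with $m_j\ge2$ satisfies
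$$\xi_j=0,\qquad m_j\le3,\qquad e_z\cdot\Phi_j(0)=0 .$$

*Proof.* (i) By Lemma 3.2(a), $\mathcal Z=\mathcal O^+\cap\mathcal O^-$. By Lemma 3.4, $\sigma\mathcal O^+=\mathcal O^-$. An odd element of $\mathcal Z$ is outgoing and has zero trace.

Conversely, let $u$ be an outgoing wave with zero trace, and put $\tilde u=1_eu-\sigma1_eu\in V_{\rm loc}(\Omega_\infty)$. For a test field $v$, the field $v-\sigma v$ has zero trace. Therefore
$$a_{\lambda_0}(\tilde u,v)=a_{\lambda_0}(1_eu,v-\sigma v)=0.$$
So $\tilde u\in\mathcal M(\lambda_0)$ by Lemma 3.2(b), and $\tilde u\in\mathcal O^+$ by Lemma 3.4. Being odd, it lies in $\mathcal O^-$ too.

(ii) The space $\mathcal Z$ is invariant under $\sigma$. By Lemma 3.4 it is also invariant under all translations in $z$. If it contains no non-zero odd element, then all its elements and all their translates are even. A field that is even about every plane $z=t$ does not depend on $z$ and has no $z$-component. Conversely, such fields are even.

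So $\lambda_0\notin\Lambda_{\rm ext}$ exactly when all generators of $\mathcal Z$ are $z$-independent and transverse. Now $\Phi_j(\xi_j)$ is $z$-independent exactly when $\xi_j=0$, and $\partial_\xi\Phi_j(\xi_j)$ is always unbounded. This gives the stated conditions. ∎

In a uniform symmetric guide, $\omega$ is a cut-off of the first (second) kind if there is a non-zero odd (even) $z$-independent solution. For scalar coefficients this agrees with [12, Def. 2.5].

**Corollary 4.7.** Let the guide be uniform and symmetric, and let $\omega>0$.

(a) If all real wavenumbers are semi-simple, then $\omega^2\notin\Lambda_{\rm ext}$.

(b) If a group velocity vanishes at a non-zero wavenumber, then $\omega^2\in\Lambda_{\rm ext}$.

(c) If $\omega$ is a cut-off of the first kind but not of the second, then $\omega^2\in\Lambda_{\rm ext}$.

*Proof.* If $m_j\ge2$, then $\partial_\xi\Phi_j(\xi_j)$ is a linearly growing generalized mode. So semi-simplicity forces all $m_j=1$, which proves (a). Claim (b) is contained in Theorem 4.6(ii). In case (c), some $\Phi_j(0)$ is odd. It lies in $\mathcal O^+$ or in $\mathcal O^-$, and hence in both. ∎

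By (a), the cut-off assumption and the sign condition of [12] can both be dropped. The next example shows that semi-simplicity cannot simply be dropped. Its mechanism, a backward wave emerging from coinciding cut-offs, is known from the engineering literature; see [4].

**Example 4.8.** Let $\Gamma=(0,\pi)^2$ and $\mu=1$. Put $e_0=\sin x\sin y$, $h_0=\cos x\cos y$ and
$$\rho_0=\sin^2x-\sin^2y,\qquad\rho_1=2e_0^2-|\nabla h_0|^2,\qquad\epsilon=1+t(\rho_0+\alpha\rho_1).$$
The squared cut-offs are the positive eigenvalues of the Dirichlet problem $-\Delta e=\lambda\epsilon e$ and of the Neumann problem $-\operatorname{div}\epsilon^{-1}\nabla h=\lambda h$. For $t=0$ both have the simple eigenvalue $2$, with eigenfunctions $e_0$ and $h_0$.

The perturbed eigenvalues $\lambda_D,\lambda_N$ are analytic in $(t,\alpha)$. First-order perturbation theory and $\int\rho_0\rho_1=0$ give
$$\lim_{t\to0}\frac{\lambda_N-\lambda_D}{t}=\frac{4\alpha}{\pi^2}\int_\Gamma\rho_1^2 .$$
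The implicit function theorem yields $\alpha=O(t)$ with $\lambda_D=\lambda_N=:\lambda_c$.

At $\lambda_c$ there are two modes with $\beta=0$, namely $(0,0,e)$ and $\epsilon^{-1}(\partial_yh,-\partial_xh,0)$. The slopes $\lambda_j'(0)$ are the eigenvalues, on their span, of the $\beta$-derivative of the form $\int_\Gamma|\operatorname{curl}(e^{i\beta z}\varphi)|^2$. Its diagonal entries vanish. Up to a unimodular factor, its off-diagonal entry is
$$\int_\Gamma\epsilon^{-1}(\partial_xe\,\partial_yh-\partial_ye\,\partial_xh)=\int_\Gamma(\epsilon^{-1}-1)(\partial_xe\,\partial_yh-\partial_ye\,\partial_xh)=-t\int_\Gamma\rho_0^2+O(t^2).$$
For small $t\ne0$, one curve therefore leaves $\beta=0$ with negative slope.

By Rellich's theorem this curve continues analytically as long as it stays below $\lambda_c$. By Lemma 3.1(b) it must return to $\lambda_c$. So it has a minimum $\lambda_*<\lambda_c$ at some $\beta>0$, and $\lambda_*\in\Lambda_{\rm ext}$.

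By the min–max principle, the dispersion curves differ by a factor $1+O(t)$ from those of the empty guide, which are $\beta^2+1,\ \beta^2+2,\ \beta^2+4,\dots$ By continuity, $\lambda_*=2+O(t)$. The only squared cut-off near $2$ is $\lambda_c$. Hence the Calderón operator blows up at a frequency that is not a cut-off.

## 5 Stability analysis of the interior problem

Theorem 4.3(iii) gives an interior problem that also makes sense on $\Lambda_{\rm ext}$: find $(u,h)\in V_i\times X'$ with
$$a_\lambda(u,v)+\langle h+iJ\operatorname{tr}u,\operatorname{tr}v\rangle=F(v)\quad\text{for all }v\in V_i,\qquad\operatorname{tr}u-\mathfrak R(\lambda)h=0. \tag{5.1}$$

**Theorem 5.1.**

(i) For $\lambda\in\mathbb C\setminus(\{0\}\cup\Lambda_{\rm flat}\cup\Lambda_{\rm ext})$, the operator $A_i(\lambda)$ is weakly $T$-coercive: there is an isomorphism $T$ of $V_i$ such that $T^*A_i(\lambda)$ is coercive up to a compact operator. In particular, $A_i(\lambda)$ is Fredholm of index zero.

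(ii) For every $\lambda\in(0,\infty)\setminus\Lambda_{\rm flat}$, the operator of (5.1), from $V_i\times X'$ to $V_i'\times X$, is Fredholm of index zero.

(iii) In the respective ranges of $\lambda$, Problem 2.3 and (5.1) are equivalent to Problem 2.2. They are well-posed if and only if $\lambda\notin\Lambda_{\rm glob}$.

*Proof.* (i) Identify $V_i$ with $Y_\Omega$. If $\mathfrak C$ is replaced by $\mathfrak C_0$, the interior form becomes the restriction of $a_\lambda=a_{-1}-s(\cdot,\cdot)$ to $Y_\Omega$. By (4.3) and Lemma 4.4, both interior forms equal
$$a_{-1}\big((1-\Pi-\lambda\Pi)u,v\big)$$
up to compact forms. With $T=1-\Pi-\bar\lambda^{-1}\Pi$, this expression evaluated at $(u,Tv)$ is $a_{-1}(u,v)$.

(ii) Replacing $\mathfrak R$ by the invertible operator $(\mathfrak C_0-iJ)^{-1}$ is a compact perturbation. We can then eliminate $h$. The Schur complement is the interior operator with $\mathfrak C_0$, which has index zero by the argument for (i).

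(iii) A pair consisting of $u\in V_i$ and an outgoing wave $u_e$ solves Problem 2.2 exactly when $\operatorname{tr}u=\operatorname{tr}u_e$ and
$$a_\lambda(u,v)+\langle\mathcal Nu_e,\operatorname{tr}v\rangle=F(v)\qquad\text{for all }v\in V_i.$$
The definition of $\mathfrak C$ and Theorem 4.3(iii) turn this into Problem 2.3 and into (5.1), respectively. For operators of index zero, injectivity implies bijectivity. ∎

**Theorem 5.2.** The set $\Lambda_{\rm glob}$ has no accumulation point in $[0,\infty)\setminus\Lambda_{\rm flat}$. Let $\lambda_0>0$ lie outside $\Lambda_{\rm flat}\cup\Lambda_{\rm glob}$. Then the solutions of Problem 2.2 satisfy the limiting absorption estimate
$$\|u(\lambda)-u(\lambda_0)\|_{V_{-\gamma}(\Omega)}\le C|\lambda-\lambda_0|^{1/m}\|F\|_{V_i'}$$
for $\lambda$ near $\lambda_0$ with $\operatorname{Im}\lambda\ge0$.

For a uniform guide, every bounded interval contains only finitely many frequencies $\omega>0$ at which one of Problems 2.1–2.3 fails to be well-posed.

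*Proof.* By Proposition 4.1, a positive $\lambda$ near $\lambda_0\in[0,\infty)\setminus\Lambda_{\rm flat}$ lies in $\Lambda_{\rm glob}$ exactly when $\mathcal A_\Omega(\tau)$ is not invertible. This forces $\tau=0$, which proves the first claim.

If $\lambda_0\notin\Lambda_{\rm glob}$, then $u=\mathcal S_\Omega(\tau)(1-\frac s\lambda P)w_F$ is holomorphic at $\tau=0$ in $L_{-\gamma}$. Since $u=w_F+sGu$, it is also holomorphic in $V_{-\gamma}$. This gives the estimate.

The last claim follows from the first, together with Lemma 3.1(b) and Theorems 4.3 and 5.1. ∎

**Remark 5.3.** Flat frequencies must be excluded in the periodic case. Rough anisotropic media can carry compactly supported solutions [6]. Repeating such a medium periodically gives Problems 2.1 and 2.2 infinite-dimensional kernels. We do not decide whether $\Lambda_{\rm ext}$ or $\Lambda_{\rm glob}$ can accumulate at a flat frequency.

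## Appendix A. Weighted estimates and compactness

In Lemmas A.1 and A.2, $D$ is any of the four domains of Section 2.3.

**Lemma A.1.** There is $\gamma_0>0$ with the following property. For every real function $\psi(\zeta)$ with Lipschitz constant at most $\gamma_0$, the form $a_{-1}$ defines an isomorphism $e^{-\psi}V(D)\to(e^{\psi}V(D))'$. The inverses for different $\psi$ agree on common data. The same holds for the form $(\nabla p,\nabla q)$ on $W(D)$.

*Proof.* By the product rule, $a_{-1}(e^{-\psi}u,e^{\psi}v)$ differs from $a_{-1}(u,v)$ by at most $C\gamma_0\|u\|_V\|v\|_V$. It is therefore coercive for small $\gamma_0$. The solutions for $\psi_1$ and $\psi_2$ agree by uniqueness for $\min(\psi_1,\psi_2)$.

The scalar case is identical. Poincaré's inequality holds on $W(D)$, because $D$ is bounded in the $x$-direction and the functions vanish on the lateral boundary. ∎

**Lemma A.2.** Let $u_\nu$ be solenoidal and tend weakly to zero in $V_\gamma(D)$. Then $u_\nu\to0$ in $L^2$ on bounded sets. If $D\ne\Omega_\infty$, then also $u_\nu\to0$ in $L_{\gamma'}(D)$ for every $\gamma'<\gamma$.

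*Proof.* We use the regular decomposition [22, Lem. 4.6]. On a bounded Lipschitz domain, a field in $H(\operatorname{curl})$ with zero tangential trace on a Lipschitz part of the boundary can be written as $h+\nabla p$. Here $h$ and $p$ lie in $H^1$, vanish on that part, and depend linearly and boundedly on the field.

Let $\chi(\zeta)$ be a real cut-off function. On a bounded truncation of $D$, write $\chi u_\nu=h_\nu+\nabla p_\nu$. By Rellich's compactness theorem, $h_\nu\to0$ and $p_\nu\to0$ in $L^2$. Since $(u_\nu,\nabla(\chi p_\nu))=0$,
$$\|\chi u_\nu\|^2=(\chi u_\nu,h_\nu)-(u_\nu,p_\nu\nabla\chi)\to0 .$$
The last claim follows because the tails are uniformly small in $L_{\gamma'}$. ∎

**Lemma A.3.** Let $D\in\{\Omega,\Omega_e\}$ and $K_+=1_eK_\infty1_e$. Then $K_D-K_+$ is bounded from $L_{-\gamma_0}(D)$ to $L_{\gamma_0}(D)$. It is compact in $L_\gamma(D)$ for $|\gamma|<\gamma_0$.

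*Proof.* Let $f\in L_{-\gamma_0}(D)$, and put $w=G_Df-G_\infty1_ef$ on $\Omega_e$. Then $a_{-1}(w,\cdot)=0$ on $V(\Omega_e)$, and $\theta w\in V_{-\gamma_0}(\Omega_e)$. The functional
$$v\mapsto a_{-1}(\theta w,v)=a_{-1}(\theta w,v)-a_{-1}(w,\theta v)$$
involves only the values of $v$ and $w$ on $Q$. Its norm is at most $C\|f\|_{L_{-\gamma_0}}$. By Lemma A.1, $\theta w\in V_{\gamma_0}$ with the same bound.

The same argument applies to the difference of the potentials of $P_Df$ and $P_\infty1_ef$. This proves the first claim.

By Lemma A.2, both $K_D$ and $K_+$ are compact after restriction to a bounded set. The first claim makes the tails of their difference uniformly small in $L_\gamma$. This proves compactness. ∎
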